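\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\clup}{\operatorname{cup}}
\newcommand{\scup}{\operatorname{scup}}
\newcommand{\conn}{\operatorname{conn}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Cup-length and free cohomology of pointed mapping spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P62, 55S30, 55M30}
\keywords{Mapping spaces, cup-length, Massey products, Toomer invariant}

\begin{abstract}
A theorem of F\'elix and Tanr\'e asserts that the space $\cF_*(X,Y,*)$ of
null-homotopic based maps has free rational cohomology whenever the rational
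cup-length of $X$ is smaller than the differential length of $Y$, and that the
converse holds for highly connected $Y$. We show that the first assertion is
false. It becomes true for a stronger form of the cup-length, and we prove that
no weaker condition on $X$ will do. The converse is true as stated, and so is
the whole theorem when $X$ is formal or $Y$ is two-stage. The proofs are short
and require no model of the mapping space.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite CW-complex and $Y$ a nilpotent CW-complex of finite type.
Denote by $\cF_*(X,Y,*)$ the space of null-homotopic based maps from $X$ to
$Y$. We ask when its rational cohomology is a free commutative graded algebra,
that is, when it is a rational $H$-space.

Two integers have been used for this question. The \emph{differential length}
$\dl(Y)$ is the largest $r$, $2\leq r\leq\infty$, such that the minimal model
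$(\land V,d)$ of $Y$ satisfies $dV\subset\land^{\geq r}V$. The \emph{rational
cup-length} $\clup_0(X)$ is the least $n$ such that all products of $n+1$
reduced rational cohomology classes of $X$ vanish. Y.~Kotani \cite{Kot} proved
that, for $X$ formal and $\dim(X)\leq\conn(Y)$, the cohomology is free exactly
when $\clup_0(X)<\dl(Y)$. The main theorem of Y.~F\'elix and D.~Tanr\'e
\cite[Theorem~2]{FT} extends this to all finite nilpotent $X$. It amounts to two
assertions:
\begin{enumerate}
\item[(S)] if $\clup_0(X)<\dl(Y)$, then $H^*(\cF_*(X,Y,*);\Q)$ is free;
\item[(N)] if $\dim(X)\leq\conn(Y)$ and $H^*(\cF_*(X,Y,*);\Q)$ is free, then
$\clup_0(X)<\dl(Y)$.
\end{enumerate}
This theorem cannot be proved at its stated strength, because (S) is false,
even when $\dim(X)\leq\conn(Y)$:

\begin{proposition}\label{prop:counter}
Let $X=(S^3\vee S^3)\cup_{[a,[a,b]]}e^8$, where $a$ and $b$ are the inclusions
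of the two spheres, and let $Y=S^9\vee S^9$. Then $\clup_0(X)=1$, $\dl(Y)=2$
and $\dim(X)=\conn(Y)$, but $H^*(\cF_*(X,Y,*);\Q)$ is not free.
\end{proposition}

The cause is a Massey product, which the cup-length does not see. We therefore
modify the invariant. By a \emph{model} of $X$ we mean a commutative
differential graded algebra (cdga) $A$, with $A^0=\Q$, which receives a
quasi-isomorphism from the minimal model of $X$. For a graded subspace
$B\subset A^+$, let $B^{(r)}$ be the span of the products of $r$ or more
elements of $B$.

\begin{definition}\label{def:scup}
The \emph{strong cup-length} $\scup_0(X)$ is the least $n$ for which there are
a model $A$ of $X$ and a graded subspace $B\subset A^+$ such that
\begin{enumerate}
\item[(i)] every reduced cohomology class has a representative in $B$;
\item[(ii)] every cocycle in $B^{(n+1)}$ belongs to $d(B)$.
\end{enumerate}
\end{definition}

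Recall that the \emph{Toomer invariant} $e_0(X)$ is the least $n$ such that, in
the minimal model $\land W$ of $X$, all cocycles of $\land^{>n}W$ are
coboundaries. One has
$$\clup_0(X)\leq\scup_0(X)\leq e_0(X).$$
The first inequality is immediate from (i) and (ii). For the second, take
$B=\land^+W$. Finally, $Y$ is \emph{two-stage} if $V=V_0\oplus V_1$ with
$dV_0=0$ and $dV_1\subset\land V_0$. We prove:

\begin{theorem}\label{thm:main}
Let $X$ be a finite CW-complex and $Y$ a nilpotent CW-complex of finite type.
\begin{enumerate}
\item If $\scup_0(X)<\dl(Y)$, in particular if $e_0(X)<\dl(Y)$, then
$H^*(\cF_*(X,Y,*);\Q)$ is free.
\item If $X$ is formal or $Y$ is two-stage, then $\clup_0(X)<\dl(Y)$ is
sufficient.
\item If $\dim(X)\leq\conn(Y)$ and $H^*(\cF_*(X,Y,*);\Q)$ is free, then
$\clup_0(X)<\dl(Y)$.
\end{enumerate}
\end{theorem}

Thus (N) holds in full, and Kotani's theorem is recovered. Moreover, (1) is the
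best correction of (S) that can be obtained by changing the invariant of $X$:

\begin{theorem}\label{thm:sharp}
Let $X$ be a finite CW-complex and let $2\leq r\leq\scup_0(X)$. There are
finite type CW-complexes $Y$, of arbitrarily high connectivity, such that
$\dl(Y)\geq r$ and $H^*(\cF_*(X,Y,*);\Q)$ is not free.
\end{theorem}

The argument in \cite{FT} starts from Haefliger's model of the mapping space
\cite{Hae} and reduces it by successive quotients. Later work on this question
uses brackets of derivations \cite{BM} or homotopy transfer of
$L_\infty$-structures \cite{BuGu}. Here we only map a product of
Eilenberg--MacLane spaces into the mapping space. This gives a criterion,
Proposition~\ref{prop:criterion}, from which all the statements above follow.
Assertion (1), for instance, takes one induction of a few lines.

Several ingredients have earlier sources. Massey coproducts of $X$ appear in
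the model of Buijs and Guti\'errez \cite{BuGu}, and cells attached by iterated
Whitehead products are studied by Kuribayashi and Yamaguchi \cite{KY}.
Proposition~\ref{prop:counter} is in the spirit of these papers, although we
know of no earlier statement of it. A condition involving the Toomer invariant
is already mentioned in \cite[Section~4]{BuGu}, and we claim no novelty for
that case of (1). Our criterion is a form of the unobstructedness condition of
deformation theory, see \cite{SS}. Naito \cite{Nai} uses similar expansions to
describe higher Whitehead products in mapping spaces.
Definition~\ref{def:scup} is modelled on Golod's trivial Massey operations
\cite{Gol}.

The criterion is established in Section~\ref{sec:criterion} and gives
Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The counter-example occupies
Section~\ref{sec:counter}, where we also locate the gap in \cite{FT}.
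Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}.

Spaces are connected and pointed, maps and homotopies are based, and
coefficients are rational. Linear maps between graded vector spaces have degree
zero. We write $H=\widetilde H^*(X;\Q)$, and we use the elementary theory of
Sullivan models as presented in \cite{FHT}.

\section{A criterion for free cohomology}\label{sec:criterion}

Let $Y_0$ be the rationalisation of $Y$ and put $F=\cF_*(X,Y_0,*)$. We need two
classical facts.
\begin{itemize}
\item The map $\cF_*(X,Y,*)\to F$ is a rationalisation of nilpotent spaces
\cite[Theorems~II.2.5 and II.3.11]{HMR}. It is therefore an isomorphism in
rational cohomology.
\item For every CW-complex $L$ there is a natural bijection between $[L,Y_0]$
and the set $[\land V,A_{PL}(L)]$ of homotopy classes of morphisms of augmented
cdga's. The latter set is invariant under quasi-isomorphisms of the target
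\cite{BoGu}.
\end{itemize}
Fix a model $A$ of $X$. If $R$ is a model of a CW-complex $K$, the K\"unneth
formula shows that $\Q\oplus(A^+\otimes R^+)$ is a model of $X\wedge K$. Hence
\begin{equation}\label{eq:exp}
[K,F]=[X\wedge K,Y_0]\cong[\land V,\ \Q\oplus(A^+\otimes R^+)],
\end{equation}
and this bijection is compatible with maps $K'\to K$ and their models.

Take first $K=S^k$ and $R=\Q\oplus\Q s_k$, with $|s_k|=k\geq 1$. All products
in $A^+\otimes\Q s_k$ vanish, so we may replace $A^+$ by its cohomology $H$.
Since $d$ is decomposable, the morphisms $\land V\to\Q\oplus(H\otimes\Q s_k)$
are just the linear maps $V\to H\otimes\Q s_k$, and homotopic morphisms are
equal. We obtain the familiar bijection (compare \cite{BM})
\begin{equation}\label{eq:pi}
\pi_k(F)\cong\Hom(V,H\otimes\Q s_k).
\end{equation}

Take next $R=(\land T,0)$, where $T=T^{\geq1}$, and consider a morphism of
cdga's
\begin{equation}\label{eq:phi}
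\varphi\colon(\land V,d)\to\bigl(\Q\oplus(A^+\otimes\land^+T),\,d\otimes1\bigr).
\end{equation}
For $v\in V$, write $\varphi(v)=\varphi_1(v)+\varphi_2(v)+\cdots$ with
$\varphi_j(v)\in A^+\otimes\land^jT$. As $dv$ is decomposable, $\varphi_1(v)$
is a cocycle. We call $v\mapsto[\varphi_1(v)]\in H\otimes T$ the \emph{linear
part} of $\varphi$.

\begin{proposition}\label{prop:criterion}
The algebra $H^*(F)$ is free if and only if, for every $T=T^{\geq1}$ of finite
type, every linear map $\lambda\colon V\to H\otimes T$ is the linear part of a
morphism \eqref{eq:phi}.
\end{proposition}

\begin{proof}
A space $K$ with free cohomology $\land T$ has $(\land T,0)$ as its minimal
model. Suppose that $g\colon K\to F$ corresponds under \eqref{eq:exp} to a
morphism with linear part $\lambda$. For $\alpha\colon S^k\to K$, the map
$\alpha^*$ kills $\land^{\geq2}T$. By naturality, \eqref{eq:pi} therefore sends
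\begin{equation}\label{eq:nat}
g\circ\alpha\longmapsto(1\otimes\alpha^*)\circ\lambda .
\end{equation}

Suppose that $H^*(F)=\land Z$. The identity of $F$ corresponds to a morphism
$\Phi$, with linear part $\mu\colon V\to H\otimes Z$. By \eqref{eq:pi} and
\eqref{eq:nat}, each linear map $V\to H\otimes\Q s_k$ has the form
$(1\otimes\alpha^*)\circ\mu$. Apply this to the components of a given $\lambda$
along a homogeneous basis of $T$. We get a linear map $f\colon Z\to T$ with
$\lambda=(1\otimes f)\circ\mu$. Then $(1\otimes\land f)\circ\Phi$ has linear
part $\lambda$.

For the converse, choose for each $k\geq1$ a basis $(\theta_{k,i})_i$ of the
finite dimensional space $\Hom(V,H\otimes\Q s_k)$. Let $T$ have basis
$(t_{k,i})$, with $|t_{k,i}|=k$, and let $\lambda$ be the map whose component
along $t_{k,i}$ is $\theta_{k,i}$. Let $K$ be the product of rational
Eilenberg--MacLane spaces with fundamental classes $t_{k,i}$. A morphism with
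linear part $\lambda$ defines a map $g\colon K\to F$. By \eqref{eq:nat},
$\pi_k(g)$ is the bijection
$\alpha\mapsto\sum_i\langle t_{k,i},\alpha\rangle\theta_{k,i}$. So $g$ is a
weak equivalence and $H^*(F)\cong\land T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Put $r=\dl(Y)$. Choose a well-ordered homogeneous basis of $V$ in which the
differential of each element involves only earlier ones.

\medskip
\textsl{(1) Assume $\scup_0(X)<r$.}
Take $A$ and $B$ as in Definition~\ref{def:scup}, and let
$\lambda\colon V\to H\otimes T$ be given. We construct $\varphi$ on the basis
elements $v$ by induction, with $\varphi(v)\in B\otimes\land^+T$. The element
$\varphi(dv)$ is already defined, and it is a cocycle in
$B^{(r)}\otimes\land^{\geq2}T$. By (ii), applied to the coefficient of each
monomial of $\land T$, it equals $d\beta$ for some
$\beta\in B\otimes\land^{\geq2}T$. By (i), $\lambda(v)$ is represented by a
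cocycle $\gamma\in B\otimes T$. Put
$$\varphi(v)=\gamma+\beta .$$
Then $d\varphi(v)=\varphi(dv)$, the linear part of $\varphi$ is $\lambda$, and
Proposition~\ref{prop:criterion} applies.

\medskip
\textsl{(2) Assume $\clup_0(X)<r$.}
If $X$ is formal, the choice $A=H^*(X)$, $B=H$ gives $\scup_0(X)=\clup_0(X)$,
and we use (1). If $Y$ is two-stage, take any model $A$. For $v\in V_0$, let
$\varphi(v)\in A^+\otimes T$ be a cocycle representing $\lambda(v)$. For
$v\in V_1$, the coefficients of $\varphi(dv)$ are sums of products of at least
$r$ cocycles of $A^+$, so they are coboundaries. We can then define
$\varphi(v)=\gamma+\beta$ as in (1), with $A^+$ in place of $B$.

\medskip
\textsl{(3) Assume $\dim(X)\leq\conn(Y)$ and $\clup_0(X)\geq r$.}
Choose homogeneous classes $h_1,\dots,h_r\in H$ with nonzero product. Choose
$v\in V$ such that the component $P$ of $dv$ in $\land^rV$ is nonzero. Let
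$c\,v_1\cdots v_r$, with $c\neq0$, be one of the monomials of $P$; the basis
elements $v_i$ need not be distinct. Let $T$ have basis $t_1,\dots,t_r$, where
$|t_i|=|v_i|-|h_i|$. These degrees are positive because
$\dim(X)\leq\conn(Y)$. For each basis element $w$ of $V$, put
$$\lambda(w)=\sum_{i\,:\,v_i=w}h_i\otimes t_i,$$
and extend $\lambda$ to a morphism of algebras
$\land V\to H^*(X)\otimes\land T$.

Suppose that $\lambda$ is the linear part of some $\varphi$. The component of
$\varphi(dv)$ in $A\otimes\land^rT$ represents $\lambda(P)$ and is equal to
$d\varphi_r(v)$. Hence $\lambda(P)=0$. On the other hand, only the monomial
$c\,v_1\cdots v_r$ contributes to the coefficient of $t_1\cdots t_r$ in
$\lambda(P)$. This coefficient is
$$\pm\,c\,N\,h_1\cdots h_r\neq0,$$
where $N$ is the number of permutations which fix the sequence
$(v_1,\dots,v_r)$. (The $N$ terms have the same sign, since a repeated
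generator has even degree.) So there is no such $\varphi$, and $H^*(F)$ is not
free by Proposition~\ref{prop:criterion}.
\end{proof}

\begin{example}
Let $X$ be an $S^5$-bundle over $S^3\times S^3$ with minimal model
$\land(x,y,e)$, $de=xy$. This space is not formal, and $e_0(X)=3$. The span $B$
of $x,y,xe,ye,xye$ satisfies (i) and $B^{(3)}=0$, so that
$\scup_0(X)=\clup_0(X)=2$. Hence (S) holds for this $X$ and all $Y$, although
the Toomer invariant does not cover the case $\dl(Y)=3$.
\end{example}

\section{A counter-example}\label{sec:counter}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
The reduced cohomology of $X$ lies in degrees $3$ and $8$, so $\clup_0(X)=1$.
In degrees at most $7$, the rational homotopy of $S^3\vee S^3$ has basis $a$,
$b$, $[a,b]$, $[a,[a,b]]$, $[b,[a,b]]$, and the $8$-cell kills the fourth
element. The generators of degree at most $7$ of the minimal model $A$ of $X$
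are therefore $x,y$ in degree $3$, $e$ in degree $5$, and one generator in
degree $7$. Since $H^6(X)=0$, we may suppose $de=xy$. The cocycles $xe$ and
$ye$ are linearly independent and $\dim A^7=1$, so they are not both
coboundaries. After replacing $(x,y,e)$ by $(y,x,-e)$ if necessary, we have
$$[xe]\neq0 .$$

The minimal model of $Y$ has generators $u,v$ of degree $9$ and $w$ of degree
$17$, with $dw=uv$. So $\dl(Y)=2$. The element $uw$ is a cocycle, and it is a
coboundary because $H^{26}(Y)=0$.

Suppose that $H^*(F)$ is free, and let $T=\Q t$ with $|t|=6$.
Proposition~\ref{prop:criterion} provides a morphism $\varphi$ whose linear
part sends $u$ to $[x]\otimes t$ and $v$ to $[y]\otimes t$. For degree reasons,
$$\varphi(u)=xt,\qquad\varphi(v)=yt,\qquad\varphi(w)=pt+qt^2,$$
with $p\in A^{11}$ and $q\in A^5=\Q e$. The equation $d\varphi(w)=xy\,t^2$
gives $q=e$. Thus
$$\varphi(uw)=xp\,t^2+xe\,t^3 .$$
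This element is a coboundary, so $xe$ is a coboundary, which is a
contradiction.
\end{proof}

Up to sign, $[xe]$ is the Massey product $\langle x,x,y\rangle$, by which
Uehara and Massey \cite{UM} detected triple Whitehead products.

The space $X$ is one of those for which \cite[Example~10]{FT} predicts free
cohomology for every $Y$. The gap is in the induction step of
\cite[Section~5]{FT}. In the notation used there, the equality
$\rho\circ\varphi(dv_{k+1})=0$ is deduced from $\clup_0(X)<\dl(Y)$. That
hypothesis makes the products of the chosen cocycles exact, but it does not
make them zero, as $xy=de$ shows. These products contribute to
$D(b^j\otimes v_{k+1})$, and the ideal to be factored out need not be stable
under $D$. The results of \cite{FT} on $H(n)$-spaces do not use this step. In
\cite[Section~6]{FT}, assertion (S) is applied only to models in which all
products of $\dl(Y)$ elements of positive degree vanish, and these satisfy the
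hypothesis of Theorem~\ref{thm:main}(1).

\begin{example}
Keep the same $X$. The sphere $S^{10}$ is two-stage, so $\cF_*(X,S^{10},*)$ has
free cohomology by Theorem~\ref{thm:main}(2). Both $S^{10}$ and $S^9\vee S^9$
are $8$-connected and have differential length $2$. Hence, even for
$\dim(X)\leq\conn(Y)$, freeness is not determined by $X$ and $\dl(Y)$. No
invariant of $X$ can restore the equivalence stated in \cite[Theorem~2]{FT}.
\end{example}

\section{Optimality of the strong cup-length}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We first build a cdga $(\land U,d)$ with an additional grading, the
\emph{weight}, which is preserved by $d$. Here $U=\bigoplus_{n\geq1}U_n$ and
$U_n$ has weight $n$. Put $U_1=H$, with $dU_1=0$. For $n\geq2$, choose $U_n$ so
that $d$ maps it isomorphically onto the space of cocycles of weight $n$ in
$\land^{\geq r}(U_1\oplus\cdots\oplus U_{n-1})$. Since $r\geq2$, each $U_n$ is
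finite dimensional and lies in positive degrees, and
\begin{equation}\label{eq:univ}
\text{every cocycle of $\land^{\geq r}U$ belongs to $d(U)$.}
\end{equation}

Let $k\geq\dim(X)$ be any positive even integer. Define $V$ by raising the
degrees in $U_n$ by $nk$, for every $n$. Parities are unchanged, so the same
formulae for $d$ make $\land V$ a minimal algebra. It is of finite type and
$V=V^{>k}$. It is therefore the minimal model of a $k$-connected CW-complex $Y$
of finite type \cite{Sul}, and $\dl(Y)\geq r$. We suppose that $H^*(F)$ is free
for this $Y$, and we deduce that $\scup_0(X)<r$.

Choose a model $A$ of $X$ with $A^{>k}=0$. To obtain one, divide the minimal
model by its elements of degree greater than $k$ and by a complement of the
cocycles in degree $k$. Let $T=\Q t$ with $|t|=k$. By
Proposition~\ref{prop:criterion}, there is a morphism $\varphi$ whose linear
part sends each $h\in U_1=H$ to $h\otimes t$. Let $u\in U_n$ have degree $m$ in
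$U$. The coefficient of $t^j$ in $\varphi(u)$ has degree $m+(n-j)k$, so it
vanishes for $j<n$. It follows that, for every $\omega\in\land U$ of weight
$n$,
$$\varphi(\omega)=\psi(\omega)\,t^n+\text{higher powers of }t,$$
and that $\psi\colon(\land U,d)\to A$ is a morphism of cdga's. It satisfies
$[\psi(h)]=h$ for $h\in U_1$.

The cocycles of degree $1$ of $\land U$ lie in $U_1$, so $H^1(\psi)$ is
injective. A morphism of connected cdga's with this property has a relative
Sullivan model \cite[Proposition~14.3]{FHT}. In other words, $\psi$ extends to
a quasi-isomorphism $A'=(\land U\otimes\land W,d)\to A$ with $W=W^{\geq1}$.
Then $A'$ is a model of $X$. Its subspace $B=U$ satisfies (i), because it
contains $U_1$. It satisfies (ii) for $n=r-1$ by \eqref{eq:univ}, because
$B^{(r)}=\land^{\geq r}U$. Hence $\scup_0(X)<r$, contrary to the hypothesis.
\end{proof}

\end{document}
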